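\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sym}{^{\rm s}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Prescribing second order relative spectra along an orthonormal basis}
\author{Claude}
\date{Autonomous unpublished manuscript}
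\maketitle

\begin{abstract}
E. Shargorodsky (2013) constructed self-adjoint operators whose second order relative spectra miss part of the essential spectrum. His subspaces grow very quickly, and he asked whether this is essential. We show that the dimension may increase by one at each step. For every bounded self-adjoint operator with at least three points in the essential spectrum, every possible Hausdorff limit of second order relative spectra is attained along the full sequence of finite sections in some orthonormal basis. If there is no discrete spectrum, the second order spectra of all finite sections can be prescribed exactly. In particular, they can all be equal to one fixed pair of non-real points.
\end{abstract}

\section{Introduction}

Let $T$ be a bounded self-adjoint operator on a complex, separable, infinite dimensional Hilbert space $\cH$. Its essential and discrete spectra are denoted by $\Spec_e(T)$ and $\Spec_d(T)$. For a finite dimensional subspace $\cL\subset\cH$ with orthogonal projection $P_\cL$, put
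$$
Q_\cL(z):=P_\cL(z-T)^2|_\cL,\qquad \Delta_\cL(z):=\det Q_\cL(z).
$$
The zeros of $\Delta_\cL$ form the second order relative spectrum $\Spec_2(T,\cL)$ of E.B. Davies \cite{D}. This set is symmetric about $\RR$. It is useful in computations because it produces no spurious eigenvalues: each of its points $z$ satisfies $\dist(\re z,\Spec(T))\le|\im z|$ (\cite{S1,LS}).

Write $\mathfrak P(\cH)$ for the set of increasing sequences $(\cL_l)$ of finite dimensional subspaces with dense union. Given a compact set $\Sigma\subset\RR$, let $\cQ(\Sigma)$ be the closed disk with diameter $[\min\Sigma,\max\Sigma]$, minus the open disks whose diameters are the bounded components of $\RR\setminus\Sigma$. Two facts are known for every $(\cL_l)\in\mathfrak P(\cH)$. First,
\begin{equation}\label{upper}
z_l\in\Spec_2(T,\cL_l),\ \ z_l\to z\quad\Longrightarrow\quad z\in\Spec_d(T)\cup\cQ(\Spec_e(T))
\end{equation}
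(\cite{S1}, see also \cite{BS}). Second, by a theorem of L. Boulton \cite{B1,B2},
\begin{equation}\label{lower}
\lambda\in\Spec_d(T)\quad\Longrightarrow\quad\dist(\lambda,\Spec_2(T,\cL_l))\to0 .
\end{equation}

E. Shargorodsky \cite[Theorem 1.1]{S2} showed that \eqref{lower} does not extend to the essential spectrum. Let $\Sigma$ be a finite union of disjoint compact intervals, and let $F\subseteq\cQ(\Sigma)$ be a compact set which is symmetric about $\RR$ and meets the interior of each interval. He constructed an operator $T$ with spectrum $\Sigma$ and a sequence $(\cL_l)\in\mathfrak P(\cH)$ such that $\Spec_2(T,\cL_l)\to F$ in the Hausdorff metric $d_H$. The dimensions of these subspaces grow very quickly, and there are intermediate subspaces along which all of $\Sigma$ is recovered (see \cite[Remark 2.6]{S2}). Two questions are posed at the end of \cite{S2}: whether the effect survives a restriction on the growth of $\dim\cL_l$, and whether the limit can be disjoint from the spectrum.

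We answer the first question under the strongest possible restriction, $\dim\cL_l=l$, which leaves no room for intermediate subspaces. Moreover, the operator is given in advance.

\begin{theorem}\label{Main}
Suppose $\Sigma:=\Spec_e(T)$ has at least three points. The following properties of a nonempty compact set $F\subset\CC$ are equivalent.
\begin{itemize}
\item[\rm(a)] There is an orthonormal basis $(e_l)$ of $\cH$ such that
$$
d_H\big(\Spec_2(T,\spn\{e_1,\dots,e_l\}),F\big)\to0\quad\mbox{as } l\to\infty .
$$
\item[\rm(b)] There is $(\cL_l)\in\mathfrak P(\cH)$ such that $d_H(\Spec_2(T,\cL_l),F)\to0$.
\item[\rm(c)] $F$ is symmetric about $\RR$, \ $F\cap\cQ(\Sigma)\ne\emptyset$, and $F\setminus\cQ(\Sigma)=\Spec_d(T)$.
\end{itemize}
\end{theorem}

In the interior of $\cQ(\Sigma)$ there is no need to pass to a limit. Let $\Omega$ be the intersection of this interior with the open upper half-plane.

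\begin{theorem}\label{Exact}
Suppose $\Sigma:=\Spec(T)=\Spec_e(T)$ has at least three points. Let $(z_k)$ be any sequence in $\Omega$ which has a subsequence converging to a point of $\Omega$. Then there is an orthonormal basis $(e_l)$ of $\cH$ such that the spaces $\cL_l=\spn\{e_1,\dots,e_l\}$ satisfy
\begin{equation}\label{prod}
\Delta_{\cL_l}(z)=\prod_{k=1}^l(z-z_k)(z-\overline{z_k})\quad\mbox{for every } l\in\mathbb N .
\end{equation}
\end{theorem}

For example, every self-adjoint operator with spectrum $[-1,1]$ has an orthonormal basis in which $\Spec_2(T,\cL_l)=\{i/2,-i/2\}$ for all $l$. Thus a single basis gives a positive answer to both questions of \cite{S2}.

The hypothesis on $(z_k)$ has the same form as in D.A. Herrero's theorem on diagonals of operators \cite{H}, later extended by V. M\"uller and Yu. Tomilov \cite{MT}. As in that theory, we use the essential spectrum as an unlimited supply of auxiliary vectors. Here, however, the off-diagonal entries have to be controlled too. The use of triangular matrices obtained from a conformal map comes from \cite[Lemma 2.2]{S2}. We combine it with weighted shifts with slowly varying weights, a device associated with I.D. Berg \cite{Be}. The main new step is Lemma \ref{step}, which cancels the poles of a Schur complement exactly. It reduces the completeness of the basis to the iteration of the map $w\mapsto w-w^2$.

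\section{Auxiliary results}\label{aux}

Throughout this section, $\Spec(T)=\Spec_e(T)=\Sigma$ has at least three points. Subspaces are finite dimensional unless stated otherwise. A \emph{chain} is an increasing sequence of subspaces whose dimension rises by one at each step. We write $G\sym$ for the union of $G\subset\CC$ and its reflection in $\RR$. For a scalar, vector or matrix function, put $h^\#(z):=h(\bar z)^*$; a scalar function is called \emph{real} if $h^\#=h$. The norm of a polynomial is the largest norm of its coefficients.

Put $p_\xi(z):=(z-\xi)(z-\bar\xi)$. In the space of real polynomials of degree at most two, let $\cK$ be the interior of the convex cone generated by $p_t$, $t\in\Sigma$. The map $\xi\mapsto(\re\xi,|\xi|^2)$ is a homeomorphism of the closed upper half-plane onto the region on and above the parabola $\{(t,t^2)\}$, and it takes semicircles centred on $\RR$ to chords. So it takes the upper half of $\cQ(\Sigma)$ onto the convex hull of $\{(t,t^2):t\in\Sigma\}$. Consequently $\Omega$ is a nonempty simply connected domain, $\Omega\sym$ is dense in $\cQ(\Sigma)$, and
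$$
\cK=\{cp_\xi:\ c>0,\ \xi\in\Omega\},\qquad \overline\cK=\{cp_\xi:\ c\ge0,\ \xi\in\cQ(\Sigma)\}.
$$

For $u,v\in\cH$ let $q(u,v)$ be the polynomial $((z-T)^2u,v)$, and let $q(u):=q(u,u)$. By the spectral theorem, $q(u)\in\overline\cK$. We shall work with the Schur complements
$$
g_\cL(u,v):=q(u,v)-\big((z-T)^2Q_\cL(z)^{-1}P_\cL(z-T)^2u,\,v\big),\qquad g_\cL(u):=g_\cL(u,u).
$$
These rational functions of $z$ depend only on the classes of $u,v$ modulo $\cL$. For $v\notin\cL$, block Gaussian elimination gives
\begin{equation}\label{schur}
g_\cL(v)=\dist(v,\cL)^2\,\frac{\Delta_{\cL+\CC v}}{\Delta_\cL},\qquad
g_{\cL+\CC v}(u)=g_\cL(u)-\frac{g_\cL(u,v)g_\cL(v,u)}{g_\cL(v)} .
\end{equation}

Let $\widehat\cL:=\cL+T\cL+T^2\cL$. We say that $\cL$ and $\cM$ are \emph{decoupled} if $\widehat\cL\perp\widehat\cM$. In this case $Q_{\cL+\cM}=Q_\cL\oplus Q_\cM$. We say that $\cL$ is \emph{free} if $u_0+Tu_1+T^2u_2=0$ with $u_j\in\cL$ implies $u_0=u_1=u_2=0$. Both terms are applied to vectors through their spans. A sum of decoupled free spaces is free. If $\cL$ is free and $y\neq 0$ is a free vector decoupled from $\cL+\CC x$, then $x+y\notin\cL$ and $\cL+\CC(x+y)$ is free.

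A free vector $u\ne0$ satisfies $q(u)\in\cK$. Otherwise a supporting functional of $\overline\cK$ at $q(u)$ would give a nonzero polynomial $s$ of degree at most two with $s\ge0$ on $\Sigma$ and $(s(T)u,u)=0$, so that $s(T)u=0$. Each point of $\Spec_2(T,\cL)$ is a zero of some $q(u)$, $0\neq u\in\cL$. Hence
\begin{equation}\label{inside}
\cL\mbox{ is free}\quad\Longrightarrow\quad\Spec_2(T,\cL)\subset\Omega\sym .
\end{equation}

A \emph{pencil} is a matrix polynomial of degree at most two with Hermitian coefficients. A pencil $Q$ has \emph{margin} $\kappa>0$ if every pencil within distance $\kappa$ of $Q$ is a finite sum $\sum r_jH_j$ with $r_j\in\cK$ and constant matrices $H_j\ge0$. Our first lemma realises such pencils inside $\cH$. Its first part is a variant of an argument from \cite{S1}.

\begin{lemma}\label{real}
Let $\cM$ be any subspace and let $\kappa>0$.
\begin{itemize}
\item[\rm(a)] For every $r\in\cK$ there is a free vector $v$, decoupled from $\cM$, with $q(v)=r$.
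\item[\rm(b)] For every pencil $Q$ on $\CC^n$ with margin $\kappa$ there is an injective linear map $J:\CC^n\to\cH$ whose range is free and decoupled from $\cM$, and such that
\begin{equation}\label{J}
q(Ja,Ja')=(Q(z)a,a'),\qquad a,a'\in\CC^n .
\end{equation}
\item[\rm(c)] For every free space $\cV$ there is $\eta=\eta(\cV,\kappa)>0$, independent of $n$, with the following property. Let $Q$ be a pencil on $\CC^n$ with margin $\kappa$, and let $B(z):\CC^n\to\cV$ be a polynomial of degree at most two with $\|B\|\le\eta$. Then there is an injective linear map $J$ satisfying \eqref{J} and $P_\cV(z-T)^2J=B(z)$, for which the sum $\cV+J\CC^n$ is direct and free.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $r$ is an interior point of the cone, $r=\sum c_jp_{t_j}$ with all $c_j>0$ and with finitely many, but at least three, distinct $t_j\in\Sigma$. Take small disjoint intervals about the $t_j$. Their spectral subspaces are infinite dimensional, so they contain unit vectors $v_j$ decoupled from $\cM$. The polynomials $q(v_j)$ are close to the $p_{t_j}$, which span the space of real polynomials of degree at most two. Hence $r=\sum c_j'q(v_j)$ with $c_j'>0$. Put $v=\sum\sqrt{c_j'}\,v_j$. If $s(T)v=0$, then the polynomial $s$ has a zero in each interval. Thus $v$ is free.

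(b) Write $Q=\sum r_ja_ja_j^*$ with $r_j\in\cK$, $a_j\in\CC^n$. The margin forces the leading coefficient of $Q$ to be positive definite, so the $a_j$ span $\CC^n$. By (a), there are free vectors $v_j$, decoupled from $\cM$ and from one another, with $q(v_j)=r_j$. Put $Ja=\sum(a,a_j)v_j$.

(c) The map $w\mapsto(P_\cV w,P_\cV Tw,P_\cV T^2w)$ takes $\cH$ onto $\cV^3$, because its adjoint is injective. So there is $J_0$ with $P_\cV(z-T)^2J_0=B(z)$ and $\|J_0\|\le C_\cV\|B\|$. For small $\eta$ the pencil $Q-J_0^*(z-T)^2J_0$ has margin $\kappa/2$. Realise it by a map $J_1$ as in (b), with $\cM=\cV+J_0\CC^n$, and put $J=J_0+J_1$. Both required identities hold. If $\sum_{j=0}^2T^j(v_j+Ja_j)=0$ with $v_j\in\cV$, then $\sum T^jJ_1a_j=0$ by decoupling. Hence all $a_j$ vanish, and then so do all $v_j$.
\end{proof}

A \emph{chart} at $\zeta\in\Omega$ consists of a number $\rho\in(0,1)$ and a univalent map $\varphi$ of a neighbourhood of the closed unit disk into $\Omega$ with $\varphi(0)=\zeta$. Whenever a chart is fixed, we write
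$$
p:=p_\zeta,\quad\psi:=\varphi^{-1},\quad G:=\varphi(\{|w|<\rho\}),\quad\Gamma:=\partial G,\quad E:=(\CC\cup\{\infty\})\setminus G\sym .
$$
By the Riemann mapping theorem, $G$ can be made to contain any given compact subset of $\Omega$.

Let $\be_1,\dots,\be_n$ be the standard basis of $\CC^n$. For $n\ge2m$ define a nilpotent contraction $W_n$ by
$$
W_n\be_k=\omega_k\be_{k+1}\ \ (k<n),\qquad W_n\be_n=0,\qquad\omega_k:=\min\Big\{1,\frac km,\frac{n-k}m\Big\}.
$$
Then $\|W_n^*W_n-W_nW_n^*\|\le2/m$, and $\omega_1\cdots\omega_k\ge(m!/m^m)^2$ for $k<n$. The matrix $\varphi(W_n)$ is lower triangular with $\zeta$ on the diagonal. For a matrix $Z$ put
$$
Q[Z](z):=(z-Z^*)(z-Z),\qquad R[Z](z):=(z-Z^*)(\im Z)^{-1}(z-Z),
$$
the latter being defined when $\im Z=(Z-Z^*)/2i$ is positive definite.

\begin{lemma}\label{margin}
For every chart there are $m\in\mathbb N$ and $\kappa>0$ such that, for all $n\ge2m$, one has $\im\varphi(W_n)\ge\kappa$ and the pencils $Q[\varphi(W_n)]\oplus p$ and $R[\varphi(W_n)]$ have margin $\kappa$.
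\end{lemma}

\begin{proof}
A unitary dilation shows that $\im\varphi(W)\ge\min_{|w|\le1}\im\varphi(w)>0$ for every contraction $W$. Since $Q[\varphi(W_n)]\oplus p=Q[\varphi(W_n\oplus0)]$, it suffices to find a common margin for $Q[\varphi(W)]$ and $R[\varphi(W)]$, where $W$ runs over contractive matrices of all sizes with $\|W^*W-WW^*\|$ sufficiently small.

Let $S(W)$ be either of these pencils. For scalars $|w|\le1$ it equals $p_{\varphi(w)}$ or $p_{\varphi(w)}/\im\varphi(w)$, so it ranges over a compact subset of $\cK$. Choose linearly independent $r_1,r_2,r_3\in\cK$ so small that $s(w):=S(w)-r\in\cK$ for $|w|\le 1$, where $r=r_1+r_2+r_3$. There is $\kappa>0$ such that every pencil of norm at most $3\kappa$ has the form $\sum r_jH_j$ with Hermitian $H_j$, $\|H_j\|\le1$. Thus $rI$ has margin $3\kappa$ in every dimension.

A partition of unity and the Weierstrass theorem give finitely many points $w_j$ and polynomials $f_j$ with
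$$
\Big\|S(w)-r-\sum s(w_j)|f_j(w,\bar w)|^2\Big\|\le\kappa,\qquad|w|\le1 .
$$
Fix an order of the factors in each monomial of $f_j$. If $\|W^*W-WW^*\|$ is small enough, then
$$
\Big\|S(W)-rI-\sum s(w_j)f_j(W,W^*)^*f_j(W,W^*)\Big\|\le2\kappa .
$$
Indeed, a sequence of counterexamples with commutators tending to zero would define a normal contraction in the $C^*$-algebra of bounded sequences of matrices modulo null sequences. The functional calculus for this element would contradict the scalar estimate. It follows that $S(W)$ has margin $\kappa$.
\end{proof}

From now on $m$ and $\kappa$ are fixed together with the chart. Given a sequence $(\zeta_k)$, we call a chain $\cL_0\subset\dots\subset\cL_s$ a \emph{$(\zeta_k)$-chain} if
$$
\Delta_{\cL_j}=p_{\zeta_{k_j}}\Delta_{\cL_{j-1}},\quad j=1,\dots,s,\quad\mbox{for some } k_1<\dots<k_s .
$$

\begin{lemma}\label{step}
For every chart at $\zeta$ there is $\delta>0$ with the following property. Let $x\notin\cL$, let $\cL+\CC x$ be free, let $\Spec_2(T,\cL)\subset G\sym$, and suppose that $f:=g_\cL(x)/p$ satisfies $|f|\le\delta$ on $\Gamma$. Let $\zeta_k\in G$, $\zeta_k\to\zeta$, and $\varepsilon>0$. Then there is a $(\zeta_k)$-chain from $\cL$ to a space $\cL'\ne\cL$ such that $x\notin\cL'$, the space $\cL'+\CC x$ is free, and
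$$
\big|g_{\cL'}(x)/p-(f-f^2)\big|<\varepsilon\quad\mbox{on }\Gamma .
$$
\end{lemma}

\begin{proof}
We shall add $n+1$ vectors, with $n$ large. Constants denoted by $C$ depend only on the chart. The symbols $O$ and $o$ refer to $n\to\infty$ and may depend on all the other data. We assume $\delta\le1$ and, without loss of generality, $x\perp\cL$.

\emph{Step 1: a formula for Schur complements.} If the spectrum of $Z$ lies in the open upper half-plane, the equation $ZX-XZ^*=H$ has the unique solution
\begin{equation}\label{lyap}
X=-i\int_0^\infty e^{itZ}He^{-itZ^*}dt .
\end{equation}
Let $X(Z)=-X(Z)^*$ be the solution for $H=I$. Then
$$
Q[Z]^{-1}=(z-Z)^{-1}X(Z)-X(Z)(z-Z^*)^{-1}.
$$
Hence for $b(z)=(z-Z^*)\beta+\gamma$, with constant vectors $\beta,\gamma$, we have
\begin{equation}\label{formula}
b^\#Q[Z]^{-1}b=\|\beta\|^2+h+h^\#,\qquad h:=\gamma^*(z-Z)^{-1}\alpha,\quad\alpha:=\beta+X(Z)\gamma .
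\end{equation}

The monic pencil $Q_\cL$ is positive definite on $\RR$. By the matrix spectral factorisation theorem (see, e.g., \cite{E}), such a pencil equals $Q[Z_0]$ for some $Z_0$ with spectrum in the open upper half-plane. Here $\Spec(Z_0)\subset G$. As $x\perp\cL$, we can write
$$
b_0(z):=P_\cL(z-T)^2x=(z-Z_0^*)\beta_0+\gamma_0 .
$$
Define $\alpha_0$ and $h_0$ as in \eqref{formula}. Then
$$
g_\cL(x)=r_0-h_0-h_0^\#,\qquad r_0:=q(x)-\|\beta_0\|^2 .
$$
By symmetry and the maximum principle, $|f|\le\delta$ on $E$. Since $r_0$ is the polynomial part of $g_\cL(x)=pf$, Cauchy's estimates on a large circle give $\|r_0\|\le C\delta$. With $A:=\psi(Z_0)$ we also have
\begin{equation}\label{moments}
|\gamma_0^*A^k\alpha_0|=\Big|\frac1{2\pi i}\oint_\Gamma\psi^kpf\,dz\Big|\le C\delta\rho^k,\qquad k\ge0 .
\end{equation}

\emph{Step 2: cancelling the poles.} Fix $\rho_0<\rho_1<\rho$ with $\rho_0$ greater than the spectral radius of $A$. Define $Y:\CC^n\to\cL$ and two vectors in $\CC^n$ by
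$$
Y\be_k:=\frac{A^{k-1}\alpha_0}{\sqrt\delta\,\omega_1\cdots\omega_{k-1}},\qquad\alpha_1:=\sqrt\delta\,\be_1,\qquad\gamma_1:=-Y^*\gamma_0 .
$$
Then $\|Y\|=O(1)$ and $Y\alpha_1=\alpha_0$, while \eqref{moments} gives $\|\gamma_1\|\le C\sqrt\delta$. The operator $YW_n-AY$ vanishes on $\be_1,\dots,\be_{n-1}$ and has norm $O(\rho_0^n)$. The powers of $A$ and $W_n$ are bounded, so $\|YW_n^k-A^kY\|\le k\,O(\rho_0^n)$ uniformly in $k$. Summing the Taylor series of $\varphi$, we get $Y\varphi(W_n)-Z_0Y=O(\rho_0^n)$.

Choose $k_1<\dots<k_{n+1}$ with $|\zeta_{k_j}-\zeta|\le\rho_0^n$, and write $\zeta':=\zeta_{k_{n+1}}$. Let $Z_1$ be the matrix $\varphi(W_n)$ with its diagonal replaced by $(\zeta_{k_n},\dots,\zeta_{k_1})$. For large $n$ we have $\|Z_1\|\le C$ and $\im Z_1\ge\kappa/2$. On $\cL\oplus\CC^n$ put
$$
Z:=\begin{pmatrix}Z_0&D\\0&Z_1\end{pmatrix},\qquad D:=YZ_1-Z_0Y=O(\rho_0^n).
$$
The graph $\{(Ya,a):a\in\CC^n\}$ is invariant under $Z$. It contains $\alpha:=(\alpha_0,\alpha_1)$ and is orthogonal to $\gamma:=(\gamma_0,\gamma_1)$. Therefore $\gamma^*(z-Z)^{-1}\alpha\equiv0$. Put $\beta:=\alpha-X(Z)\gamma$ and $b:=(z-Z^*)\beta+\gamma$. By \eqref{formula},
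\begin{equation}\label{cancel}
b^\#Q[Z]^{-1}b\equiv\|\beta\|^2 .
\end{equation}

Since $\|e^{itZ_1}\|\le e^{-\kappa t/2}$ for $t\ge0$, we have $\|X(Z_1)\|\le1/\kappa$, and the solution operator \eqref{lyap} for $Z_0\oplus Z_1$ has norm $O(1)$. Hence $X(Z)=X(Z_0)\oplus X(Z_1)+O(\rho_0^n)$. It follows that
\begin{equation}\label{bb}
\beta=(\beta_0,\beta_1)+O(\rho_0^n),\qquad b=:(b',b'')=(b_0,b_1)+O(\rho_0^n),
\end{equation}
where $\beta_1:=\alpha_1-X(Z_1)\gamma_1$ and $b_1:=(z-Z_1^*)\beta_1+\gamma_1$ have norms at most $C\sqrt\delta$.

\emph{Step 3: realisation in $\cH$.} Consider the pencil
$$
Q:=\begin{pmatrix}Q[Z_1]+D^*D&b''\\(b'')^\#&p_{\zeta'}+\|\beta\|^2-q(x)\end{pmatrix}\quad\mbox{on }\CC^n\oplus\CC .
$$
Its last diagonal entry is $p-r_0+\|\beta_1\|^2+o(1)$. So its distance from $Q[\varphi(W_n)]\oplus p$ is at most $C\sqrt\delta+o(1)$. We fix $\delta$ by requiring $C\sqrt\delta\le\kappa/4$. By Lemma \ref{margin}, $Q$ then has margin $\kappa/2$ for large $n$. The polynomial
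$$
B(z)(a,\tau):=-(z-Z_0^*)Da+\tau\,(b'(z)-b_0(z))\in\cL
$$
has norm $O(\rho_0^n)$. Thus Lemma \ref{real}(c) applies, with $\cV=\cL+\CC x$, for large $n$. Using the resulting map $J$, put
$$
\cM:=\cL+J(\CC^n\oplus0),\qquad y:=J(0,1),\qquad\cL':=\cM+\CC(x+y).
$$
Then $x\notin\cL'$, and $\cL'+\CC x=\cV+J\CC^{n+1}$ is free. The coefficients of $z^2$ in $Q$ and $B$ show that $J$ identifies $\cM$ isometrically with $\cL\oplus\CC^n$. Under this identification,
$$
Q_\cM=Q[Z],\qquad P_\cM(z-T)^2x=(b_0,0),\qquad P_\cM(z-T)^2(x+y)=b,
$$
and $q(x,y)=0$. Now \eqref{cancel} gives $g_\cM(x+y)=p_{\zeta'}$, so that $\Delta_{\cL'}=p_{\zeta'}\Delta_\cM$.

The spaces $\cL\oplus\spn\{\be_{n-j+1},\dots,\be_n\}$ are $Z$-invariant. The compression of $Q[Z]$ to a $Z$-invariant space $\cN$ is $Q[Z|_\cN]$. Hence these spaces, followed by $\cL'$, form a $(\zeta_k)$-chain.

\emph{Step 4: the new Schur complement.} All estimates below are uniform in $z\in\Gamma$. The function $(z-\varphi(w))^{-1}$ is bounded and holomorphic in $|w|\le\rho_1$, and $W_n^n=0$. So $(z-\varphi(W_n))^{-1}=O(\rho_1^{-n})$, and the same bound follows for $(z-Z_1)^{-1}$. The resolvents of $Z_0$, $Z_0^*$ and $Z_1^*$ are $O(1)$. The triangular form of $Z$ now yields
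$$
Q[Z]^{-1}=Q[Z_0]^{-1}\oplus Q[Z_1]^{-1}+O\big((\rho_0/\rho_1)^n\big),\qquad Q[Z]^{-1}=O(\rho_1^{-n}).
$$
Together with \eqref{bb}, this gives $g_\cM(x)=pf+o(1)$, $g_\cM(x,y)=o(1)$ and $g_\cM(y,x)=o(1)$. By \eqref{schur},
$$
g_{\cL'}(x)=pf-(pf)^2/p_{\zeta'}+o(1)=p\,(f-f^2)+o(1).\qedhere
$$
\end{proof}

\begin{lemma}\label{absorb}
Let $\cL$ be free, $x\in\cH$, $\varepsilon>0$, and let $\zeta_k\to\zeta\in\Omega$. Then there is a $(\zeta_k)$-chain from $\cL$ to a free space $\cL'\ne\cL$ with $\dist(x,\cL')<\varepsilon$.
\end{lemma}

\begin{proof}
After adding to $x$ a small free vector decoupled from $\cL+\CC x$, we may assume that $x\notin\cL$ and that $\cV=\cL+\CC x$ is free. The polynomials
$$
(1-\tau)q(u)+\tau p_\zeta,\qquad u\in\cV,\ \ \|u\|=1,\ \ 0\le\tau\le1,
$$
form a compact subset of $\cK$. Choose a chart at $\zeta$ such that all their zeros lie in $G\sym$, and discard the finitely many $\zeta_k$ outside $G$. Then $\Spec_2(T,\cL)\subset G\sym$. At a point $z\in\Gamma$, the value of $g_\cL(x)$ equals that of $q(u)$, where $u=x-Q_\cL(z)^{-1}P_\cL(z-T)^2x\in\cV\setminus\{0\}$. Hence $f=g_\cL(x)/p$ maps $\Gamma$ onto a compact subset of $\CC\setminus(-\infty,0]$. So there is $c>0$ with
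$$
|1/w+\tau|\ge c(1+\tau),\qquad w\in f(\Gamma),\ \ \tau\ge0 .
$$

Let $s>0$ be small, $w_0\in sf(\Gamma)$ and $w_{j+1}=w_j-w_j^2$. Then
$$
\Big|\frac1{w_0}+j\Big|\ge c\Big(\frac1s+j\Big),\qquad\frac1{w_{j+1}}=\frac1{w_j}+1+\frac{w_j}{1-w_j}.
$$
We claim that $|1/w_j-1/w_0-j|\le cj/2$ for all $j$. For a given $j$ this inequality implies
\begin{equation}\label{orbit}
|w_j|\le\frac2{c(s^{-1}+j)}\le\frac{2s}c .
\end{equation}
If $s$ is small, then $|w_j/(1-w_j)|\le c/2$, and the inequality for $j+1$ follows. This proves the claim, and with it \eqref{orbit}.

Fix such an $s$ with $2s/c<\delta/2$, and then fix $j\geq 1$ so that the middle term of \eqref{orbit} is less than $s\varepsilon^2/2$. Apply Lemma \ref{step} to the vector $\sqrt s\,x$ successively $j$ times. If the permitted errors are small enough, the functions obtained stay uniformly close on $\Gamma$ to the exact iterates of $sf$. Hence every application is legitimate, and in the end $|g_{\cL'}(\sqrt s\,x)/p|<s\varepsilon^2$ on $\Gamma$. This function is real and holomorphic on $E$, and its value at $\infty$ is $s\dist(x,\cL')^2$. The maximum principle completes the proof.
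\end{proof}

Lemma \ref{absorb} suffices for Theorem \ref{Exact}. For Theorem \ref{Main} we must also be able to remove points from the second order spectrum and to include eigenvectors of $T$ in the chain. Let $\cR$ be the ring of rational functions whose only possible poles on the Riemann sphere are $\zeta$ and $\bar\zeta$. These are the Laurent polynomials in $\chi=(z-\zeta)/(z-\bar\zeta)$. Note that $\chi^\#=1/\chi$.

\begin{lemma}\label{weyl}
For every chart there are $\delta_1,C_1>0$ such that, for each real $h\in\cR$ with $|h|\le\delta_1$ on $\Gamma$, there exist $n\ge2m$ and $\beta\in\CC^n$ with
$$
\|\beta\|^2\le C_1,\qquad\beta^*R[\varphi(W_n)]^{-1}\beta=(1+h)/p .
$$
\end{lemma}

\begin{proof}
Put $c_k:=\pi^{-1}\oint_\Gamma\psi^k(1+h)p^{-1}dz$ for $k\ge0$. Only finitely many $c_k$ are nonzero. Deforming $\Gamma$ to $\RR$ shows that $c_0$ is real. Also $|c_0-1/\im\zeta|\le C\delta_1$, and $|c_k|\le C\delta_1\rho^k$ for $k\ge1$. For small $\delta_1$ the trigonometric polynomial $c_0+2\re\sum_{k\ge1}c_ke^{-ik\theta}$ is therefore positive. By the Fej\'er--Riesz theorem it equals $|\sum_{j=0}^da_je^{ij\theta}|^2$ for some $a_j\in\CC$.

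Take $n=2m+d$ and $\beta=\sum a_j\be_{m+j}$. The weights $\omega_m,\dots,\omega_{m+d}$ equal $1$, so $\beta^*W_n^k\beta=c_k$ for all $k\ge0$. In particular, $\|\beta\|^2=c_0\le C_1$. For $Z=\varphi(W_n)$ we have
$$
R[Z]^{-1}=\frac1{2i}\big((z-Z)^{-1}-(z-Z^*)^{-1}\big),\qquad\frac1\pi\oint_\Gamma\psi^k\beta^*R[Z]^{-1}\beta\,dz=\beta^*W_n^k\beta=c_k .
$$
Thus $\beta^*R[Z]^{-1}\beta$ and $(1+h)/p$ have the same principal part at $\zeta$ and, by symmetry, at $\bar\zeta$. They have no other poles and vanish at $\infty$, so they coincide.
\end{proof}

\begin{lemma}\label{runge}
Fix a chart at $\zeta$, an open neighbourhood $U$ of $\zeta$, and $\varepsilon>0$. Let $f$ be a real rational function without zeros or poles in $E$, with $f(\infty)>0$. Let $\sigma\in\cR$ be real and have no zeros outside $E$. Then there is a real $h\in\cR$ with $|h|<\varepsilon$ on $\Gamma$ such that $f-\sigma h$ has no zeros outside $U\sym$.
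\end{lemma}

\begin{proof}
Let $X$ be the Riemann sphere with $\zeta$ and $\bar\zeta$ removed. Write $f=f_1/f_2$, where $f_1,f_2\in\cR$ have no common zeros in $X$ and each is a positive multiple of a product of factors $p_\xi/p$, $\xi\in G$. Let $S$ be the finite set of zeros of $\sigma f_2$ in $X$. Each $\xi\in G$ can be joined to $\zeta$ inside $G$, and $f_1\ne0$ on $S$. So $f_1$ has a holomorphic logarithm $\Lambda=\Lambda^\#$ near $E\cup S$.

By Hermite interpolation there is $\Lambda_0\in\cR$ such that $(\Lambda-\Lambda_0)/(\sigma f_2)$ is holomorphic near $E\cup S$. By Runge's theorem this quotient can be approximated on $E$, as closely as we wish, by some $\Lambda_1\in\cR$. Averaging $\Lambda_j$ with $\Lambda_j^\#$ at each of these two steps, we make both functions real. Then
$$
h_\infty:=\frac{f_1-\exp(\Lambda_0+\sigma f_2\Lambda_1)}{\sigma f_2}
$$
is real and holomorphic on $X$, and we may assume that $|h_\infty|<\varepsilon/2$ on $\Gamma$.

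The symmetric partial sums $h_k$ of the Laurent series of $h_\infty$ in $\chi$ are real elements of $\cR$. The functions $f_1-\sigma f_2h_k$ converge to the zero-free function $\exp(\Lambda_0+\sigma f_2\Lambda_1)$ uniformly on the compact set $X\setminus U\sym$. Take $h=h_k$ with $k$ large.
\end{proof}

\begin{lemma}\label{move}
Let $\cL$ be free, let $x\in\cH$, and let $y\ne0$ be decoupled from $\cL+\CC x$. Let $U\subset\Omega$ be an open neighbourhood of $\zeta$. Put $e=x+y$ and assume that either
\begin{itemize}
\item[\rm(i)] $y$ is free and $q(y)=\|y\|^2p_\zeta$, or
\item[\rm(ii)] $Tx=tx$ and $Ty=ty$ for some $t\in\RR$.
\end{itemize}
Then there is a chain
$$
\cL\subset\cL+\cA_1\subset\dots\subset\cL+\cA_n\subset\cL':=\cL+\cA_n+\CC e,
$$
where $\cA_j$ is decoupled from $\cL$ and $\Delta_{\cA_j}=p_\zeta^j$, with the following properties. In case {\rm(i)} $\cL'$ is free, and in case {\rm(ii)} $\cL'\ominus\CC e$ is free. At every non-real $\xi\notin U\sym$,
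\begin{equation}\label{order}
\ord_\xi\Delta_{\cL'}=\ord_\xi\Delta_\cL-\nu_\xi,
\end{equation}
where $\ord_\xi$ is the order of vanishing and $\nu_\xi\ge0$ is the order of the pole of $g_\cL(x)$ at $\xi$.
\end{lemma}

\begin{proof}
We begin with an observation for case (ii): if $\cM$ is free and the eigenvector $e$ is not in $\widehat\cM$, then $(\cM+\CC e)\ominus\CC e$ is free. Indeed, a relation $\sum T^j(I-P_{\CC e})u_j=0$ with $u_j\in\cM$ gives $\sum T^ju_j\in\widehat\cM\cap\CC e=\{0\}$.

We have $e\notin\widehat\cL$, because $y\perp\widehat\cL$ and $(e,y)\ne0$. Let $r=q(y)$ and
$$
f_0:=g_\cL(e)/r=(g_\cL(x)+r)/r .
$$
In case (i), $\cL+\CC e$ is free. In case (ii), $r=\|y\|^2p_t$, and $\Delta_{\cL+\CC e}/p_t$ is the determinant associated with a free space. In both cases \eqref{schur} and \eqref{inside} show that all zeros and poles of $f_0$ lie in $\Omega\sym$ and that $f_0(\infty)>0$. Choose a chart at $\zeta$ such that they lie in $G\sym$. Then choose $\theta>0$ so small that $\theta C_1\|r\|\le\kappa/2$ and that $\sigma:=\theta r/p$ satisfies $|\sigma|<|f_0|$ on $E$. Lemma \ref{runge}, applied to $f_0-\sigma$, gives a real $h\in\cR$ with $|h|\le\delta_1$ on $\Gamma$ such that $f_0-\sigma(1+h)$ has no zeros outside $U\sym$.

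Take $n$ and $\beta$ from Lemma \ref{weyl}, and let $Z=\varphi(W_n)$. The pencil $R[Z]-\theta r\beta\beta^*$ has margin $\kappa/2$. Realise it by a map $J_1$ as in Lemma \ref{real}(b), with $\cM=\cL+\CC x+\CC y$. Put
$$
Ja:=J_1a+\sqrt\theta\,(a,\beta)y,\qquad\cA_j:=J\spn\{\be_{n-j+1},\dots,\be_n\}.
$$
Then $q(Ja,Ja')=(R[Z]a,a')$. Compressed to the $Z$-invariant span of $\be_{n-j+1},\dots,\be_n$, the pencil $R[Z]$ takes the form $(z-Z_j^*)H_j(z-Z_j)$, where $Z_j$ is the restriction of $Z$ and $H_j>0$. Hence $\Delta_{\cA_j}=p^j$.

The range of $J_1$ is free and decoupled from $\cM$. So a relation $\sum_{j=0}^2T^jJa_j\in\widehat\cM$ forces all $a_j$ to vanish. It follows that $\cL+\cA_n$ is free, that $e\notin\widehat\cL+\widehat\cA_n$, and that $\cL'$ is free in case (i). In case (ii) the initial observation applies to $\cL+\cA_n$.

Finally, $\cA_n+\CC y$ is decoupled from $\cL+\CC x$, so
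\begin{align*}
g_{\cL+\cA_n}(e)&=g_\cL(x)+g_{\cA_n}(y)\\
&=g_\cL(x)+r-\theta r^2\beta^*R[Z]^{-1}\beta=r\big(f_0-\sigma(1+h)\big).
\end{align*}
At non-real points outside $U\sym$ this function has no zeros, and it has the same poles as $g_\cL(x)$, with the same orders. Now \eqref{order} follows from \eqref{schur}.
\end{proof}

\begin{remark}\label{pole}
{\rm If $\xi\in\Spec_2(T,\cL)$ is non-real, then $\nu_\xi\ge1$ for some $x\in\cH$. Indeed, let $H\ne0$ be the leading Laurent coefficient of $Q_\cL^{-1}$ at its pole $\xi$. The operator $(\xi-T)^2HP_\cL(\xi-T)^2$ is nonzero, so its quadratic form is nonzero at some $x$.}
\end{remark}

\begin{lemma}\label{mainl}
Let $F\subseteq\cQ(\Sigma)$ be nonempty, compact and symmetric about $\RR$. Let $(\cH_i)$ be an at most countable, possibly empty, family of mutually orthogonal infinite dimensional closed subspaces such that $T=t_iI$ on $\cH_i$, with $t_i\in F$. Then there is $(\cL_l)\in\mathfrak P(\cH)$ with $\dim\cL_l=l$ such that $d_H(\Spec_2(T,\cL_l),F)\to0$ and $\bigcup_l\cL_l$ contains an orthonormal basis of each $\cH_i$.
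\end{lemma}

\begin{proof}
Let $(x_j)$ be dense in $\cH$. If the family is nonempty, let $(x_j')$ be a sequence in $\bigcup\cH_i$ whose terms in each $\cH_i$ are dense in that space. Let $O_j$ be the open $1/j$-neighbourhood of $F$.

We build a chain from $\{0\}$ in stages. Before and after each operation below, the current space has the form $\cN\oplus\cL$. Here $\cN$ is spanned by finitely many orthonormal vectors from $\bigcup\cH_i$, and $\cL\subset\cN^\perp$ is free. The summand $\cN$ contributes only points $t_i\in F$ to the second order spectrum. The restriction of $T$ to $\cN^\perp$ again has spectrum and essential spectrum $\Sigma$, and all the preceding lemmas are applied to this restriction.

Let $d$ be the dimension at the start of stage $j$. Choose a finite set $S_j\subset\Omega\cap O_j$ with $d_H(S_j\sym,F)<1/j$, and a point $\zeta\in S_j$. Put $U=\Omega\cap O_j$. Perform the following operations.
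\begin{enumerate}
\item For each $\xi\in S_j$ add, one at a time, $d+3$ free vectors $v$ with $q(v)=p_\xi$, each decoupled from the space built so far.
\item Apply Lemma \ref{move}(i) with $x=(I-P_\cN)x_j$ and $\|y\|<1/j$. A suitable $y$ exists by Lemma \ref{real}(a).
\item If the family is nonempty, let $x_j'\in\cH_i$. Apply Lemma \ref{move}(ii) with $x=(I-P_\cN)x_j'\in\cH_i$ and $y\in\cH_i\cap\cN^\perp$, $\|y\|<1/j$. A suitable $y$ exists because $\dim\cH_i=\infty$. Transfer $e/\|e\|$ to $\cN$.
\item As long as $\Delta_\cL$ has a zero $\xi\in\Omega\setminus O_j$, apply Lemma \ref{move}(i) with $x$ chosen as in Remark \ref{pole}.
\end{enumerate}
Count the zeros of $\Delta_\cL$ in $\Omega\setminus O_j$ with multiplicity. There are at most $d$ at the start of the stage. By \eqref{order}, their number never increases, and each application in operation 4 reduces it. So the stage ends after at most $d+2$ applications of Lemma \ref{move}, and the second order spectrum then lies in $O_j$. No new points outside $O_j$ appear at any step of the stage. Hence, for $j\ge2$, all second order spectra occurring in stage $j$ lie in $O_{j-1}$.

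After operation 1, the kernel of the pencil at each $\xi\in S_j$ has dimension at least $d+3$. Adding a decoupled space does not reduce this dimension. Adding one arbitrary vector reduces it by at most one, since it imposes one linear condition on the old kernel. Thus each application of Lemma \ref{move} costs at most one dimension. So $S_j\sym$ stays in the second order spectrum until operation 1 of stage $j+1$ has been completed.

Consequently, every space of stage $j\ge2$ has second order spectrum within Hausdorff distance $1/(j-1)$ of $F$. Operation 2 makes the union of the chain dense. Operation 3 provides the orthonormal bases of the $\cH_i$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

\begin{proof}
The implication (a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). The symmetry of $F$ is clear. Since $\cQ(\Sigma)\cap\RR=\Sigma$, \eqref{upper} and \eqref{lower} give $F\setminus\cQ(\Sigma)=\Spec_d(T)$. Suppose that $F\cap\cQ(\Sigma)=\emptyset$. Then $F=\Spec_d(T)$ is compact, hence finite. Let $T_0$ be obtained from $T$ by moving all discrete eigenvalues to a point of $\Sigma$, and let $Q_l$, $Q_l^0$ be the pencils of $T$, $T_0$ on $\cL_l$. The rank of $Q_l(z)-Q_l^0(z)$ is bounded independently of $l$ and $z$. For a unit vector $u$ we have $((z-T_0)^2u,u)=p_\xi(z)$ with $\xi\in\cQ(\Sigma)$. So $\|Q_l^0(z)^{-1}\|\le\dist(z,\cQ(\Sigma))^{-2}$, and the holomorphic functions
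$$
d_l:=\det Q_l/\det Q_l^0=\det\big(I+(Q_l^0)^{-1}(Q_l-Q_l^0)\big)
$$
are locally uniformly bounded on $\CC\setminus\cQ(\Sigma)$. At a real point $t\notin\Spec(T)$ we have $Q_l(t)\ge\dist(t,\Spec(T))^2$, so the same argument bounds $1/d_l(t)$. Apply Jensen's formula at such a point close to each discrete eigenvalue. It shows that the number of zeros of $\det Q_l$ in a small fixed neighbourhood of $F$ is bounded. But for large $l$ this neighbourhood contains all $2\dim\cL_l$ zeros, a contradiction.

(c)$\Rightarrow$(a). By the Gram--Schmidt process, it is enough to construct a chain from $\{0\}$ with dense union and the required limit. Write $T=T_c\oplus T_d$, where $T_d$ acts on the closed span of the eigenvectors corresponding to $\Spec_d(T)$. Fix an orthonormal eigenbasis of $T_d$. Let $\Sigma_1$ be the set of accumulation points of $\Spec_d(T)$, and let $F':=F\cap\cQ(\Sigma)$. Then
$$
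\Spec(T_c)\subseteq\Sigma=\Spec_e(T_c)\cup\Sigma_1,\qquad\Sigma_1\subseteq F' .
$$
Choose an at most countable dense subset $\{t_i\}$ of $\Sigma_1$, which may be empty, and put
$$
T':=T_c\oplus\bigoplus_it_iI_{\cH_i},\qquad\cH_i=\ell^2 .
$$
Then $\Spec(T')=\Spec_e(T')=\Sigma$. Lemma \ref{mainl} gives a chain $(\cL_l)$ with dense union such that $\Spec_2(T',\cL_l)\to F'$. It also gives an orthonormal basis $(u_j)$ of $\bigoplus\cH_i$ with $T'u_j=\tau_ju_j$, $\tau_j\in\Sigma_1$, and $u_j\in\cL_{l(j)}$ for some $l(j)$.

The zeros of a monic polynomial depend continuously on its coefficients. So there is a decreasing sequence $\eta_l>0$ such that
$$
K=K^*,\ \ \|K\|\le\eta_l\quad\Longrightarrow\quad d_H\big(\Spec_2(T'+K,\cL_l),\Spec_2(T',\cL_l)\big)<1/l .
$$
Since $\tau_j\in\Sigma_1$, we can select distinct members of the eigenbasis of $T_d$ whose eigenvalues $\lambda_j$ satisfy $|\lambda_j-\tau_j|\le\eta_{l(j)}$. Put
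$$
T'':=T'+\sum_j(\lambda_j-\tau_j)(\cdot,u_j)u_j .
$$
Up to unitary equivalence, $T=T''\oplus T_r$, where $T_r$ is the part of $T_d$ on the unselected eigenvectors.

Fix $l$, and let $K_l$ be the part of the last sum in which $u_j\notin\cL_l$. For these terms $l(j)>l$, so $\|K_l\|\le\eta_l$. Hence $\Spec_2(T'+K_l,\cL_l)\to F'$. The vectors $u_j\in\cL_l$ are eigenvectors of both $T'+K_l$ and $T''$, and the two operators agree on the orthogonal complement of these vectors. Therefore there is a set $Y_l$ with
\begin{align*}
\Spec_2(T'+K_l,\cL_l)&=Y_l\cup\{\tau_j:u_j\in\cL_l\},\\
\Spec_2(T'',\cL_l)&=Y_l\cup\{\lambda_j:u_j\in\cL_l\}.
\end{align*}
In particular, $Y_l\cup\Sigma_1\to F'$.

Now alternate the steps of the chain $(\cL_l)$ with the addition of the unselected eigenvectors, for as long as any remain. This gives a chain with dense union in $\cH$. Its second order spectra are unions of a set $Y_l$, where $l\to\infty$, and a finite subset of $\Spec_d(T)$. These finite subsets increase to $\Spec_d(T)$, whose closure is $\Spec_d(T)\cup\Sigma_1$. Hence the second order spectra converge to $F'\cup\Spec_d(T)=F$.
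\end{proof}

\section{Proof of Theorem \ref{Exact}}

\begin{proof}
Let $(x_j)$ be dense in $\cH$, and let $\zeta\in\Omega$ be the limit of a subsequence of $(z_k)$. Start with $\cL_0=\{0\}$. Suppose that, before stage $j$, we have a chain $\cL_0\subset\dots\subset\cL_l$ of free spaces satisfying \eqref{prod}. Apply Lemma \ref{absorb} to $\cL_l$, $x_j$ and a subsequence of $(z_k)_{k>l}$ converging to $\zeta$. We obtain indices $l<k_1<\dots<k_s$ and a chain of free spaces $\cL_l=\cM_0\subset\dots\subset\cM_s$ with
$$
\Delta_{\cM_i}=p_{z_{k_i}}\Delta_{\cM_{i-1}},\qquad\dist(x_j,\cM_s)<1/j .
$$
Let $S$ be the set of integers $k$ with $l<k<k_s$ which are not among the $k_i$. By Lemma \ref{real}(a), there are free vectors $v_k$, $k\in S$, decoupled from $\cM_s$ and from one another, with $q(v_k)=p_{z_k}$. For $l<n\le k_s$, let $i(n)$ be the number of indices $k_i\le n$, and put
$$
\cL_n:=\cM_{i(n)}+\spn\{v_k:\ k\in S,\ k\le n\}.
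$$
These spaces are free, they continue the chain, and they satisfy \eqref{prod}. Moreover, $\dist(x_j,\cL_{k_s})<1/j$. By induction we get an infinite chain with dense union. Take for $e_l$ a unit vector in $\cL_l\ominus\cL_{l-1}$.
\end{proof}

\section{Concluding remarks}

Theorem \ref{Exact} carries over to an unbounded self-adjoint operator $A$ with no discrete spectrum and with a real point $\mu$ in its resolvent set. In this setting $\Spec_2(A,\cL)$ is defined through the form $((z-A)u,(\bar z-A)v)$ on a subspace $\cL$ of the domain. Put $T=(A-\mu)^{-1}$. By the mapping lemma of \cite[Section 2]{BS}, the map $z\mapsto(z-\mu)^{-1}$ takes $\Spec_2(A,T\cL)$ onto $\Spec_2(T,\cL)$ and preserves multiplicities. Also, $T$ maps dense subspaces to cores of $A$. For instance, let $A$ be the nonnegative Laplacian on $L^2(\RR^d)$, and let $\zeta$ be any point of the open first quadrant. Then there is a chain from $\{0\}$ whose union is a core of $A$ and all of whose nonzero members have second order spectrum $\{\zeta,\bar\zeta\}$.

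The number three in Theorem \ref{Main} cannot be lowered. If $\Spec(T)=\Spec_e(T)=\{-1,1\}$, then $z\in\Spec_2(T,\cL)$ exactly when $(z+z^{-1})/2$ is an eigenvalue of $P_\cL T|_\cL$ (see \cite{B1}). So every limit contains $\pm1$, although $F=\{i,-i\}$ satisfies (c). Our method needs $\Omega\ne\emptyset$ and does not decide the following.

\medskip
{\bf Question:} {\it Are properties {\rm(a)} and {\rm(b)} in Theorem \ref{Main} equivalent when $\Spec_e(T)$ consists of two points?}
\medskip

In Theorem \ref{Exact}, the absence of discrete spectrum is necessary by \eqref{lower}. Some restriction on the approach of $z_k$ to $\partial\Omega$ is necessary as well. Comparing the coefficients of $z^{2l-1}$ in \eqref{prod} gives $(Te_l,e_l)=\re z_l$. Since $T-\min\Sigma$ is nonnegative and not compact, the series $\sum(\re z_l-\min\Sigma)$ must diverge.

\medskip
{\bf Question:} {\it Which sequences $(z_k)$ tending to the boundary of $\Omega$ can occur in \eqref{prod}?}

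\end{document}
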